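# The asymptotically optimal connectivity for $k$ edge-disjoint Hamilton cycles in a tournament

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(k)$ be the least integer such that every strongly $f(k)$-connected tournament contains $k$ edge-disjoint Hamilton cycles. Pokrovskiy proved that $f(k)\le Ck^2$ for a large constant $C$. We determine $f(k)$ asymptotically, proving that
$$f(k)=\tfrac12k^2+O(k^{5/3}\log^2k).$$

## 1. Introduction

All paths and cycles are directed. A digraph is *$\kappa$-connected* if it has more than $\kappa$ vertices and remains strongly connected after the deletion of any set of fewer than $\kappa$ vertices. Let $f(k)$ be the least integer such that every $f(k)$-connected tournament contains $k$ edge-disjoint Hamilton cycles.

**Previous results.** Camion's theorem says that $f(1)=1$. Thomassen [10] conjectured in 1982 that $f(k)$ exists for every $k$, and that $f(2)=3$. Kühn, Lapinskas, Osthus and Patel [8] proved that it exists, with
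$$(k-1)^2/4\le f(k)=O(k^2\log^2k).$$
Pokrovskiy [9] improved the upper bound to $f(k)\le Ck^2$, where $C$ is a very large constant arising from repeated use of Ramsey's theorem. To my knowledge this is the best previous upper bound. Kang [7] showed that connectivity $\binom{k+1}2$ is needed even to force a spanning $k$-regular subdigraph. The known range was therefore $\binom{k+1}2\le f(k)\le Ck^2$.

**New result.** We show that the lower bound is asymptotically correct.

**Theorem 1.** *There is an absolute constant $c$ such that, for every $k\ge2$, every tournament of connectivity at least $\frac12k^2+ck^{5/3}\log^2k$ contains $k$ edge-disjoint Hamilton cycles. Consequently $f(k)=(\frac12+o(1))k^2$.*

Equivalently, every $\kappa$-connected tournament has $(1-o(1))\sqrt{2\kappa}$ edge-disjoint Hamilton cycles, and the constant $\sqrt2$ is best possible. No assumption is made on the order of the tournament.

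We also record that Kang's bound is exact for regular subdigraphs.

**Proposition 2.** *For every $k\ge1$, the least connectivity forcing a tournament to have a spanning $k$-regular subdigraph is $\binom{k+1}2$.*

It was suggested in [8] that the existence of a spanning $k$-regular subdigraph is the bottleneck for finding $k$ edge-disjoint Hamilton cycles. Theorem 1 and Proposition 2 show that the two connectivity thresholds are asymptotically equal.

**Outline.** The proofs in [8, 9] obtain the $i$th Hamilton cycle by joining up a cover by about $2i$ paths, given by the Gallai–Milgram theorem. This uses about $k^2$ paths in all, and each costs at least a large constant in connectivity. We also join up path covers, but we use only about $k^2/2$ paths at any one place, at a cost of $1+o(1)$ each.

We work in a median order. There one can move forwards over long distances using only a small reservoir of vertices, so connectivity is needed only to move backwards. We divide the $k$ future cycles into groups. Each group cuts the order into long *blocks* separated by short *gaps*, and different groups have disjoint gaps. A flow argument covers each block with about $k/2$ paths per cycle on average. The gaps and reservoirs are covered beforehand by squares of paths, from which vertices can later be removed. The backward routes are extracted from a single system of Menger paths by flow rounding.

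Median orders were developed as an embedding tool by Havet and Thomassé [6]. Lemma 5 below is a counting variant of a connecting lemma of Benford and Montgomery [2]; see also [5].

## 2. Preliminaries

Digraphs may contain 2-cycles but no parallel edges. For vertex sets $X,Y$, not necessarily disjoint, $e(X,Y)$ is the number of edges with tail in $X$ and head in $Y$, and $e(X)=e(X,X)$. The *degree* of a vertex is the sum of its in- and out-degrees. A digraph is *$d$-regular* if all in- and out-degrees equal $d$.

A *linear forest* is a union of vertex-disjoint paths, where a path may be a single vertex. The first and last vertices of a path $P$ are $\alpha(P)$ and $\omega(P)$. The *square* of a path $v_1\dots v_t$ has all the edges $v_iv_{i+1}$ and $v_iv_{i+2}$. All intervals are intervals of integers.

We use Menger's theorem, the integral max-flow min-cut theorem and the symmetric Lovász local lemma. We also use Chernoff's bound $\mathbb P(\xi\le(1-\eta)\mathbb E\xi)\le\exp(-\eta^2\mathbb E\xi/2)$ for a sum $\xi$ of independent indicator variables. The only other results we quote are the following two.

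**Theorem A** (Draganić et al. [4, Theorem 3]). *Every tournament on $N\ge1$ vertices contains the square of a path on $\lceil2N/3\rceil$ vertices.*

**Theorem B** (Christoph et al. [3, Theorem 1.1]). *For $d\ge2$, the vertices of every $d$-regular digraph on $N$ vertices can be partitioned into $O(N\log d/d)$ cycles.*

### 2.1. Regular subdigraphs and linear forests

Let $D$ be a digraph on $N$ vertices. By max-flow min-cut, the largest number of edges in a subdigraph with all in- and out-degrees at most $d$ is
$$\min_{X,Y\subseteq V(D)}\big(d(N-|X|)+d(N-|Y|)+e(X,Y)\big).\tag{1}$$
This is the deficiency form of Ore's factor criterion.

**Proof of Proposition 2.** Put $\mu=\binom{k+1}2$, and note that $kb-\binom b2\le\mu$ for all integers $b\ge0$.

Let $T$ be $\mu$-connected. Given $X,Y\subseteq V(T)$, put $S=V(T)\setminus(X\cup Y)$, $\sigma=|S|$ and $b=|X\cap Y|$. By (1), it suffices to prove $e(X,Y)\ge k(b-\sigma)$. Since $e(X,Y)\ge\binom b2$, we may assume that $b\ge1$ and $k\sigma<\mu$. Then $\sigma\le\lfloor k/2\rfloor\le\mu-k$, and $T-S$ is $(\mu-\sigma)$-connected.

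If $Y\setminus X\ne\emptyset$, at least $\mu-\sigma$ edges go from $X$ to $Y\setminus X$. Hence
$$e(X,Y)\ge\binom b2+\mu-\sigma\ge kb-\sigma\ge k(b-\sigma).$$
The case $X\setminus Y\neq\emptyset$ is symmetric. If $X=Y$, then $e(X,Y)\ge(\mu-\sigma)b\ge kb$.

For completeness we prove the lower bound, by a construction of the type used in [7, 8]. The case $k=1$ is trivial. For $k\ge2$, take $\mu$-connected tournaments on sets $A,A'$ and any tournament on a $k$-set $B$, all disjoint. Direct all edges from $A$ to $B$, from $B$ to $A'$ and from $A$ to $A'$. Then reverse a matching of $\mu-1$ edges between $A$ and $A'$. The result is $(\mu-1)$-connected.

In a spanning $k$-regular subdigraph, at least $k^2-\binom k2=\mu$ edges would enter $B$, all from $A$. So at least $\mu$ edges would enter $A$, which is impossible. ∎

The next lemma follows by adding vertices to make a digraph regular and then applying Theorem B. A similar step appears in [1, Lemma 3.7].

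**Lemma 3.** *Let $a\ge d\ge2$ be integers. Let $D$ be a digraph on $N$ vertices such that $d|B|-e(B)\le da$ for all $B\subseteq V(D)$. Then $D$ has edge-disjoint spanning linear forests $F_2,\dots,F_d$ such that $F_j$ has at most $a+O(N\log d/j)$ paths.*

**Proof.** If $N\le a$, take edgeless forests. Suppose that $N>a$. With $B=X\cap Y$, each term in (1) is at least $dN-d|B|+e(B)\ge d(N-a)$. So $D$ has a spanning subdigraph $D'$ with exactly $d(N-a)$ edges and all in- and out-degrees at most $d$.

Make a list in which each vertex $v$ appears $d-d^+_{D'}(v)$ times consecutively. The list has length $da$. Add $a$ new vertices to $D'$, and send an edge from the $t$th entry of the list to the new vertex numbered $t$ modulo $a$. No parallel edges arise, as $a\ge d$. Treat the in-degrees symmetrically. This gives a $d$-regular digraph on at most $2N$ vertices.

For $j=d,d-1,\dots,2$, use Theorem B to remove from the current $j$-regular digraph the edges of a spanning union of $O(N\log d/j)$ disjoint cycles. To obtain $F_j$ from this union, delete the $a$ new vertices and then one edge of each surviving cycle. ∎

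### 2.2. Intervals

We need two standard facts.

**Lemma 4.** *Let $\mathcal I$ be a finite family of intervals, with repetitions allowed.*

*(a) If every integer lies in at most $p$ members, then $\mathcal I$ can be partitioned into $p$ subfamilies, each consisting of pairwise disjoint intervals.*

*(b) If every point of an interval $K$ lies in at least $p$ members, then $\mathcal I$ has $p$ disjoint subfamilies, each covering $K$.*

**Proof.** For (a), assign the intervals greedily in order of their left ends.

For (b), start with $p$ empty subfamilies and scan the points $x\in K$ from left to right. Give an unused interval containing $x$ to each subfamily that does not yet cover $x$. Within a subfamily, only the most recently added interval can contain $x$, so there are enough unused intervals. ∎

In a minimal cover of $K$, no interval contains another, so the left ends and the right ends are ordered in the same way. Consecutive intervals overlap or abut, and no integer lies in three of the intervals.

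### 2.3. Median orders

A *median order* of a tournament is an ordering of its vertices that maximises the number of forward edges. We identify the vertices with $1,\dots,n$ in this order. Moving a single vertex cannot increase the number of forward edges, which gives the following property.

**(M)** If $u<v$, then at least half the vertices of $(u,v]$ are out-neighbours of $u$, and at least half the vertices of $[u,v)$ are in-neighbours of $v$.

For $u<v$, write $A_{uv}=N^+(u)\cap(u,v)$ and $B_{uv}=N^-(v)\cap(u,v)$. Put $\gamma=10^{-5}$.

**Lemma 5.** *Suppose that $j=v-u-1\ge1000$. Then the set*
$$A^*_{uv}=\{x\in A_{uv}:|N^+(x)\cap B_{uv}|\ge\gamma j/2\}$$
*has at least $\gamma j/2$ elements.*

**Proof.** Write $K=(u,v)$, $A=A_{uv}$ and $B=B_{uv}$. It suffices to show that $e(A,B)\ge\gamma j^2$. If $|A\cap B|\ge j/100$, this follows from $e(A,B)\ge\binom{|A\cap B|}2$.

Suppose that $|A\cap B|<j/100$. By (M) we have $|A|,|B|\ge j/2$, so $|K\setminus(A\cup B)|<j/100$. Split $K$ into a left and a right half, as equally as possible. By (M), the left half contains at least $0.24j$ vertices of $A$, and hence at least $0.23j$ vertices outside $B$. The right half contains at least $0.24j$ vertices of $B$. Thus there are at least $j^2/20$ pairs $x<y$ with $x\in K\setminus B$ and $y\in B$.

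Move $B$ to the front of $K$, keeping the orders within $B$ and within $K\setminus B$. This reverses exactly those pairs, so at least half of them are edges from $x$ to $y$. At most $j^2/100$ of the pairs have $x\notin A$. Hence $e(A,B)\ge j^2/40-j^2/100\ge\gamma j^2$. ∎

## 3. Set-up for Theorem 1

### 3.1. Parameters

Since $f$ is nondecreasing, it suffices to bound $f(k_0)$ for large $k_0$. Put
$$\lambda=\lceil\log k_0\rceil,\qquad q=\lceil k_0^{1/3}/\lambda\rceil,\qquad k=(q\lambda)^3.$$
Then $k_0\le k\le k_0+O(k_0^{2/3}\lambda)$, so it suffices to prove the bound for this $k$. Define the integers
$$r=k/q,\qquad s=r/q,\qquad \ell=k\lambda^2,\qquad L=q\ell.$$
They satisfy
$$r=k^{2/3}\lambda=q^2\lambda^3,\qquad L\lambda=r^2,\qquad r^2/s=k,\qquad qL=kr/\lambda.$$

Let $C$ be a large absolute constant, to be fixed in Lemma 8. Throughout, $k$ is sufficiently large in terms of $C$. Implicit constants in Sections 4 and 5 do not depend on $C$. For $i\in[r]$ put
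$$p_i=\left\lceil\frac k2+C\Big(r\lambda+\frac{r^2}{s+i}\Big)\right\rceil,$$
and let
$$m=q\sum_{i=1}^rp_i+kr\lambda,\qquad\kappa=m+kr\lambda.$$
Then $p_i=O(k)$. Since $\sum_{i\le r}1/(s+i)=O(\lambda)$, we have
$$\kappa=\tfrac12k^2+O(kr\lambda)=\tfrac12k^2+O(k^{5/3}\log^2k).$$

Let $T$ be a $\kappa$-connected tournament on $[n]$, numbered in a median order. All in- and out-degrees are at least $\kappa$, so $n>2\kappa$. We shall construct $k=qr$ edge-disjoint Hamilton cycles, one for each pair $(g,i)\in[q]\times[r]$.

Call a vertex set *$h$-sparse* if it contains at most $h$ of any $L$ consecutive vertices.

### 3.2. Blocks and gaps

Partition $[n]$ into consecutive intervals $I_1,I_2,\dots$ of size $\ell$, the last possibly shorter. For $g\in[q]$, a *$g$-gap* is an interval $I_j\subseteq(L,n-L]$ with $j\equiv g\pmod q$. The *$g$-blocks* are the maximal intervals of $[n]$ disjoint from all $g$-gaps.

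For fixed $g$, list the blocks and gaps from left to right as
$$J_1,\Gamma_1,J_2,\dots,\Gamma_{z-1},J_z.$$
The blocks $J_1$ and $J_z$ have between $L$ and $2L$ vertices, and the other blocks have $L-\ell$. The *$g$-zones* are the intervals
$$K_t=\Gamma_{t-1}\cup J_t\cup\Gamma_t\qquad(t\in[z]),$$
where $\Gamma_0=\Gamma_z=\emptyset$. Each zone has fewer than $3L-1$ vertices.

Write $u\prec_gv$ if $u<v$ and $(u,v)$ contains a whole $g$-gap. An interval containing no whole $g$-gap lies in a zone, so
$$v-u\ge3L\quad\Longrightarrow\quad u\prec_gv.\tag{2}$$

### 3.3. Backward paths

Call the first $3L$ and the last $3L$ vertices the *margins*. For every $g$, they contain $K_1$ and $K_z$. Let
$$Y=(3L,\,3L+m],\qquad X=(n-3L-m,\,n-3L].$$
At least $kr\lambda$ vertices lie between $Y$ and $X$. We call this interval the *middle*.

Deleting the margins leaves an $m$-connected tournament. By Menger's theorem it contains $m$ vertex-disjoint paths from $X$ to $Y$. Let $Q$ be their union. Since $|X|=|Y|=m$, no edge of $Q$ has its head in $X$ or its tail in $Y$.

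## 4. Reservoirs and links

For $g\in[q]$, call the following sets *$g$-tests*:

1. $N^+(u)\cap(u+L/2,u+2L]$, for each $u\le n-2L$;
2. $A^*_{uv}$, for each pair $u\prec_gv$ with $v-u\le5L$;
3. $N^+(x)\cap B_{uv}$, for each such pair and each $x\in A^*_{uv}$.

Each test lies in the interval $(u,u+5L]$ determined by its index $u$.

**Lemma 6.** *There is a partition $[n]=R_1\cup\dots\cup R_q$ such that, for every $g$, every $g$-test contains $\Omega(k\lambda)$ vertices of $R_g$.*

**Proof.** We make $R_g$ denser near the $g$-gaps. Let $\|x\|$ be the distance from $x$ to the nearest multiple of $q$, and put
$$\Lambda=\sum_{x=1}^q\frac1{1+\|x\|}=O(\lambda).$$
Each vertex independently chooses one part. A vertex of $I_j$ chooses $R_g$ with probability $1/(\Lambda(1+\|j-g\|))$.

By (M), a test of type 1 has at least $L/2$ vertices. Each of them lies in $R_g$ with probability at least $1/(\Lambda q)$.

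Now consider a $g$-test of type 2 or 3, and let $K=(u,v)$. By Lemma 5 the test has at least $\gamma|K|/2$ vertices. Since $K$ contains a $g$-gap, we have $|K|\ge\ell$, and every $I_j$ meeting $K$ satisfies $\|j-g\|\le|K|/\ell$. So each vertex of $K$ lies in $R_g$ with probability at least $\ell/(2\Lambda|K|)$.

In all cases, the expected number of vertices of $R_g$ in the test is at least $\gamma\ell/(4\Lambda)=\Omega(k\lambda)$. The probability of getting fewer than half the expected number is $e^{-\Omega(k\lambda)}$. Each index $u$ has $O(qL^2)$ tests, counted over all $g$, so each test meets only $k^{O(1)}$ others. The local lemma now gives the partition. ∎

Fix such a partition, and put $h=k\sqrt\lambda$.

**Lemma 7 (linking).** *Fix $g\in[q]$. Let $G\subseteq T$ have maximum degree at most $h$, and let $U$ be an $h$-sparse set. Let $F$ be a linear forest, each of whose paths lies in a single $g$-block or $g$-gap.*

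*Suppose we are given pairs $u_j\prec_gv_j$ of vertices of $U$, such that any $L$ consecutive vertices meet at most $h$ of the intervals $[u_j,v_j]$. Then $T-E(G)$ contains a path from $u_j$ to $v_j$ for each $j$, such that*

- *the interiors of these paths are pairwise disjoint subsets of $R_g\setminus U$, and*
- *no edge of $F$ joins two vertices in the union of the interiors.*

**Proof.** We build the paths one at a time, and each path one vertex at a time. To link $u$ to $v$, start with $w=u$.

While $v-w>5L$, move from $w$ to a vertex of $N^+(w)\cap(w+L/2,w+2L]$, and call the new vertex $w$. By (2) we still have $w\prec_gv$. Once $v-w\le5L$, finish with a path $wxyv$, choosing $x\in A^*_{wv}$ and then $y\in N^+(x)\cap B_{wv}$.

The interior of a path built in this way is a $4$-sparse subset of $(u,v)$. So the set $S$ of all interior vertices chosen so far is always $4h$-sparse. Vertices adjacent in $F$ differ by at most $2L$. Hence the set $S'$ consisting of $U$, $S$ and all $F$-neighbours of $S$ is $O(h)$-sparse.

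Each new vertex is chosen from a $g$-test. We require it to lie in $R_g\setminus S'$, and we require the one or two edges added with it to lie outside $G$. These conditions exclude $O(h)=o(k\lambda)$ of the vertices of $R_g$ in the test. By Lemma 6, a choice is always available. ∎

## 5. The linear forests

**Lemma 8.** *For a suitable absolute constant $C$, there are spanning linear forests $F_{g,i}$ of $T$, for $(g,i)\in[q]\times[r]$, with some of their paths designated as flexible, such that the following hold.*

*(i) Each path of $F_{g,i}$ lies in a single $g$-block or $g$-gap.*

*(ii) Each $g$-zone contains at most $p_i-12r$ paths of $F_{g,i}$.*

*(iii) The flexible paths of $F_{g,i}$ cover $R_g$, and their squares are contained in $T$.*

*(iv) Let $F^+_{g,i}$ be the union of $F_{g,i}$ and the squares of its flexible paths. The digraphs $F^+_{g,i}$ are edge-disjoint from each other and from $Q$.*

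**Proof.** *The flexible paths.* Let $W_g$ be the union of $R_g$ and all $g$-gaps. Every vertex lies in at most two of the sets $W_g$. For each pair $(g,i)$ in turn, we partition $W_g$ into squares of paths.

Let $H$ be the union of $Q$ and the squares chosen so far. Each vertex lies in at most $2r$ squares, so $H$ always has maximum degree at most $8r+2$. Let $J$ be a $g$-block or $g$-gap. Greedy colouring partitions $J\cap W_g$ into at most $8r+3$ sets, each spanning no edge of $H$. Repeated use of Theorem A partitions each of these sets into $O(\log L)=O(\lambda)$ squares of paths.

The underlying paths are the flexible paths of $F_{g,i}$. There are $O(r\lambda)$ of them in each $g$-block or $g$-gap.

*Sharing the remaining edges.* Let $H$ now be the final union, and put $T_0=T-E(H)$. Every set $B$ of $b$ vertices satisfies
$$e_{T_0}(B)\ge b(b-9r)/2.$$
Assign each edge of $T_0$ independently and uniformly to one of $q$ spanning subdigraphs $D_1,\dots,D_q$. We claim that, with positive probability,
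$$e_{D_g}(B)\ge\Big(1-\frac1q\Big)\frac{b(b-9r)}{2q}\tag{3}$$
for every $g$ and every subset $B$ of a $g$-block with $b=|B|\ge k/2$.

For one such set, the mean of $e_{D_g}(B)$ is at least $br/8$. By Chernoff's bound, (3) fails with probability at most
$$\exp\big(-br/(16q^2)\big)=\exp(-b\lambda^3/16).$$
A block has at most $(2L)^b=e^{O(b\lambda)}$ subsets of size $b$. So the probability that (3) fails somewhere in a given $g$-block is at most $e^{-k}$. This event depends only on the edges inside the block, and the block meets $O(q)$ other blocks, counted over all $g$. The local lemma proves the claim. Fix an assignment satisfying (3).

*Covering the blocks.* Put $d=r+s$ and $a=\lceil k/2\rceil+8r$. Since $(q-1)/q^2\ge1/(q+2)$, inequality (3) gives
$$e_{D_g}(B)\ge\frac{b^2}{2(q+2)}-5sb.$$
Therefore
$$\begin{aligned}
db-e_{D_g}(B)&\le(r+6s)b-\frac{b^2}{2(q+2)}\le\frac{(q+2)(r+6s)^2}2\\
&=\frac{rk}2\Big(1+\frac2q\Big)\Big(1+\frac6q\Big)^2\le r\Big(\frac k2+8r\Big)\le da.
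\end{aligned}$$
For $b<k/2$, the inequality $db-e_{D_g}(B)\le da$ is trivial.

Thus Lemma 3 applies to $D_g[J\setminus R_g]$ for every $g$-block $J$. For each $i\in[r]$, add the resulting forest with index $s+i$ to $F_{g,i}$. Its number of paths is at most
$$a+O\Big(\frac{L\lambda}{s+i}\Big)=\frac k2+O\Big(r+\frac{r^2}{s+i}\Big).$$

Now $F_{g,i}$ is spanning, and (i), (iii) and (iv) hold. A zone consists of one block and at most two gaps, so it contains at most $k/2+O(r\lambda+r^2/(s+i))$ paths. The implicit constant is independent of $C$, since the only property of $Q$ we used is that it has maximum degree at most $2$. Choosing $C$ large gives (ii). ∎

## 6. Completing the Hamilton cycles

Partition each of $Y$, the middle and $X$ into consecutive intervals of size $L$, the last interval in each possibly shorter. Call these intervals *cells*. Any $L$ consecutive vertices meet at most three cells.

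Call a set of edges of $Q$ a *flow of value $\nu$* if exactly $\nu$ of its edges have their tail in $X$, and each cell of the middle contains equally many of its heads and tails. Exactly $\nu$ of its heads then lie in $Y$.

After contracting each cell to a node, such a set is an ordinary $0/1$ flow from the cells of $X$ to the cells of $Y$. It therefore decomposes into source–sink paths and cycles. In particular, deleting one edge from a flow of value $\nu$ leaves a set containing a flow of value at least $\nu-1$.

We process the pairs $(g,i)$ one at a time, maintaining a flow $\Phi$ of unused edges. Initially $\Phi=E(Q)$, which has value $m$. The pair $(g,i)$ will remove from $\Phi$ a flow of value $p_i+r$. So $\Phi$ remains a flow, and its value is always at least
$$m-q\sum_{i=1}^r(p_i+r)=kr(\lambda-1).\tag{4}$$

Fix the current pair $(g,i)$. Write $p=p_i$ and $F=F_{g,i}$. Blocks, gaps and zones now refer to $g$. Let $G$ be the union of $Q$, all the digraphs $F^+_{g',i'}$, and the Hamilton cycles already constructed. Its maximum degree is $O(k)$.

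### Step 1. Extending the extreme paths

Since $|J_1|,|J_z|\ge L\ge p$, we can delete edges of $F$ inside $J_1$ and $J_z$ until $K_1$ and $K_z$ each contain exactly $p$ paths. This affects no other zone. Call the paths in $K_1$ *initial* and the paths in $K_z$ *final*.

We choose $2p$ distinct vertices, at most $r$ in any cell, as follows.

- For the last vertex $u$ of each final path, choose $u'$ with $uu'\in E(T)\setminus E(G)$ and $3L<u'<\min X$.
- For the first vertex $v$ of each initial path, choose $v'$ with $v'v\in E(T)\setminus E(G)$ and $\max Y+3L\le v'\le n-3L$.

This can be done greedily. At each choice, the restriction on position excludes at most $m+9L$ vertices. The digraph $G$ and the earlier choices exclude $O(k)$ more. Cells already containing $r$ chosen vertices have total size at most $2pL/r=O(qL)=O(kr/\lambda)$. Altogether fewer than $\kappa=m+kr\lambda$ vertices are excluded, while all in- and out-degrees are at least $\kappa$.

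Let $Z$ be the set of chosen vertices. It is $3r$-sparse and avoids the margins.

### Step 2. A sparse backward flow

At most $4p$ edges of $Q$ meet $Z$. By (4), $\Phi$ contains a flow $\Phi'$ avoiding $Z$ whose value $\nu$ satisfies
$$\nu\ge kr(\lambda-1)-4p\ge r(p+r).$$

Give each edge of $\Phi'$ the weight $(p+r)/\nu\le1/r$. In the contracted network this is a fractional flow of value $p+r$. Each cell contains at most $L$ heads and at most $L$ tails of edges of $Q$. So the weight entering any cell, and the weight leaving it, is at most $L/r=r/\lambda$, which is an integer.

Apply the integrality theorem with edge capacities $1$ and node capacities $r/\lambda$. It gives a flow $M\subseteq\Phi'$ of value $p+r$ with at most $r/\lambda$ heads and at most $r/\lambda$ tails in each cell. Replace $\Phi$ by $\Phi\setminus M$.

View $M$ as a subdigraph of $Q$ without isolated vertices. It is a linear forest. Its vertex set is $(6r/\lambda)$-sparse and avoids both $Z$ and the margins.

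### Step 3. Backward chains

Let $x\in[\max Y,\min X)$. The number of paths of $M$ ending in $[1,x]$, minus the number starting there, equals the number of heads of $M$ in $[1,x]$ minus the number of tails there. To this difference, $Y$ contributes $p+r$, whole cells of the middle contribute $0$, and the at most one partial cell contributes at least $-r/\lambda$. Also, at most $18r/\lambda$ paths of $M$ start in $(x,x+3L]$.

Hence at least $p+r-19r/\lambda\ge p$ paths $P$ of $M$ satisfy $\omega(P)\le x$ and $\alpha(P)>x+3L$. In other words, the intervals
$$I(P)=[\omega(P),\,\alpha(P)-3L)$$
cover each point of $[\max Y,\min X)$ at least $p$ times.

By Lemma 4(b), we can choose $p$ disjoint minimal covers. List the paths of each cover from right to left as $P_1,\dots,P_t$, and call this sequence a *backward chain*. The properties of minimal covers give
$$\alpha(P_1)\ge\min X+3L,\qquad\omega(P_t)\le\max Y,\tag{5}$$
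and
$$\omega(P_j)+3L\le\alpha(P_{j+1})<\alpha(P_j)\qquad(1\le j<t).\tag{6}$$
Denote the backward chains by $\mathcal B_1,\dots,\mathcal B_p$, and let $M'$ be the union of their paths.

### Step 4. Forward chains

Let $F'=F-(Z\cup V(M'))$. The deleted set is $4r$-sparse, so each zone loses at most $12r$ vertices. Deleting a vertex increases the number of paths by at most one. No vertex of $K_1$ or $K_z$ is deleted, so the initial and final paths are unchanged. By Lemma 8(ii), every zone now contains at most $p$ paths of $F'$.

Label a path in $J_t$ with the interval $\{t\}$, and a path in $\Gamma_t$ with $\{t,t+1\}$. The paths whose labels contain $t$ are exactly those in $K_t$. By Lemma 4(a), the paths of $F'$ can be partitioned into $p$ sequences $\mathcal A_1,\dots,\mathcal A_p$, each having disjoint, increasing labels. Call these the *forward chains*.

Suppose that $P'$ follows $P$ in a forward chain, and that $t$ is the largest element of the label of $P$. Then $\Gamma_t$ lies strictly between $V(P)$ and $V(P')$, so
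$$\omega(P)\prec_g\alpha(P').\tag{7}$$

There are exactly $p$ initial paths and exactly $p$ final paths. So every forward chain begins with an initial path and ends with a final path. Extend these paths by the edges $v'v$ and $uu'$ from Step 1.

### Step 5. Linking

Arrange the paths of all the chains in the cyclic order
$$\mathcal A_1,\mathcal B_1,\mathcal A_2,\mathcal B_2,\dots,\mathcal A_p,\mathcal B_p.$$
These paths partition $V(T)$. Whenever $P'$ follows $P$ in this order, we have $\omega(P)\prec_g\alpha(P')$. Within a forward chain this is (7). Within a backward chain it follows from (6) and (2). Between chains it follows from (5), (2) and the positions of the vertices $u'$ and $v'$.

Call the intervals $[\omega(P),\alpha(P')]$ the *spans*. Let $U$ consist of $Z$, $V(M')$ and all endvertices of paths of $F'$. Then $U$ is $O(k)$-sparse and contains the endpoints of all spans.

We claim that every interval $[x,x+3L]$ meets $O(k)$ spans. Each vertex is an endpoint of at most two spans, so $O(k)$ spans have an endpoint in this interval. Every other span meeting it contains it, and we count those as follows.

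- Two spans within one forward chain can intersect only inside a single block or gap, which has at most $2L$ vertices. So each forward chain contributes at most one span containing $[x,x+3L]$.
- If a span $[\omega(P_j),\alpha(P_{j+1})]$ within a backward chain contains $[x,x+3L]$, then $x\in I(P_j)$ by (6). By minimality of the cover, each backward chain contributes at most two such spans.
- There are only $2p$ spans between chains.

So at most $5p=O(k)$ spans contain $[x,x+3L]$, and the claim follows.

Since $h=k\sqrt\lambda$ and $k$ is large, Lemma 7 applies to $G$, $U$, $F'$ and the pairs $(\omega(P),\alpha(P'))$. It gives a linking path for every pair. Let $S$ be the union of their interiors.

Every $w\in S$ lies in $R_g\setminus U$. By Lemma 8(iii), $w$ is an interior vertex of a path of $F'$ that is a subpath of a flexible path. Its predecessor $w^-$ and successor $w^+$ on that path are not in $S$, by Lemma 7. Replace $w^-ww^+$ by the edge $w^-w^+$, which belongs to $F^+_{g,i}$. Doing this for all $w\in S$ removes $S$ from the paths of the forward chains and changes none of their endvertices.

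Now concatenate the paths of the chains and the linking paths in the cyclic order. The result is a Hamilton cycle of $T$.

### Edge-disjointness

Every edge of the cycle just constructed is of one of three kinds:

1. an edge of its own digraph $F^+_{g,i}$;
2. an edge of its own flow $M\subseteq E(Q)$;
3. an edge outside $G$.

The digraphs $F^+_{g,i}$ and the flows $M$ are all pairwise edge-disjoint, by Lemma 8(iv) and Step 2. An edge of the third kind lies in none of them and in no earlier cycle. Hence the $k$ Hamilton cycles are edge-disjoint, and
$$f(k)\le\kappa=\tfrac12k^2+O(k^{5/3}\log^2k).$$

The union of $k$ edge-disjoint Hamilton cycles is a spanning $k$-regular subdigraph, so Proposition 2 gives $f(k)\ge\binom{k+1}2$. This completes the proof of Theorem 1. ∎

## 7. Concluding remark

The exact value of $f(k)$ remains open. Theorem 1 and Proposition 2 suggest that $f(k)=\binom{k+1}2$ for every $k$. For $k=1$ this is Camion's theorem, and for $k=2$ it is Thomassen's conjecture that $f(2)=3$.

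## References

[1] B. Bedert, N. Draganić, A. Müyesser and M. Pavez-Signé, *The Lovász conjecture holds for moderately dense Cayley graphs*, arXiv:2603.08675.

[2] A. Benford and R. Montgomery, *Trees with few leaves in tournaments*, arXiv:2103.06229.

[3] M. Christoph, N. Draganić, A. Girão, E. Hurley, L. Michel and A. Müyesser, *Cycle-factors of regular graphs via entropy*, arXiv:2507.19417.

[4] N. Draganić, F. Dross, J. Fox, A. Girão, F. Havet, D. Korándi, W. Lochet, D. Munhá Correia, A. Scott and B. Sudakov, *Powers of paths in tournaments*, Combin. Probab. Comput. 30 (2021); arXiv:2010.05735.

[5] A. Girão, D. Korándi and A. Scott, *Powers of paths and cycles in tournaments*, arXiv:2105.12484.

[6] F. Havet and S. Thomassé, *Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture*, J. Graph Theory 35 (2000).

[7] D. Y. Kang, *Sparse highly connected spanning subgraphs in dense directed graphs*, Combin. Probab. Comput. 28 (2019); arXiv:1801.01795.

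[8] D. Kühn, J. Lapinskas, D. Osthus and V. Patel, *Proof of a conjecture of Thomassen on Hamilton cycles in highly connected tournaments*, Proc. London Math. Soc. 109 (2014); arXiv:1303.4213.

[9] A. Pokrovskiy, *Edge disjoint Hamiltonian cycles in highly connected tournaments*, Int. Math. Res. Not. (2017); arXiv:1406.7556.

[10] C. Thomassen, *Edge-disjoint Hamiltonian paths and cycles in tournaments*, Proc. London Math. Soc. 45 (1982).
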